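\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sha}{III}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\rrho}{\overline{\rho}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A short proof of the lifting theorem modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

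\begin{abstract}
Camporino and Pacetti proved that an odd two-dimensional Galois representation modulo $p^n$ with big image has a modular lift over the Witt vectors, with prescribed inertial types, provided it has local lifts. We give a short proof. No classification of local representations is needed, since one construction serves at every prime $\ell\neq p$. The global part rests on a lemma that adds a single auxiliary prime, and on the pigeonhole principle. The restrictions on the weight and on the residual representation at $p$ disappear.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{CP}. Let $\F$ be a finite field of characteristic $p>5$, let $W=W(\F)$, and let $\chi$ be the $p$-adic cyclotomic character. For a finite set of primes $T$, let $\Q_T$ be the maximal extension of $\Q$ unramified outside $T\cup\{\infty\}$, with Galois group $G_T$. We write $G_\ell\supset I_\ell$ for decomposition and inertia groups at a prime $\ell$. A representation of $G_p$ is \emph{ordinary} with Hodge--Tate weights $\{0,k\}$ if in some basis it equals $\mat{\psi_1\chi^k}{*}{0}{\psi_2}$, with $\psi_1|_{I_p}$ and $\psi_2|_{I_p}$ of finite order.

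\begin{thmA}
Let $P$ be a finite set of primes containing $p$, and let $\rho_n:G_P\to\GL_2(W/p^n)$ be an odd continuous representation whose image modulo $p$ contains $\SL_2(\F)$. For each $\ell\in P$ let $\rho_\ell:G_\ell\to\GL_2(W)$ be a lift of $\rho_n|_{G_\ell}$. Assume that $\rho_p$ is ordinary or crystalline, with Hodge--Tate weights $\{0,k\}$ and $k\ge1$.

Then $\rho_n$ has a modular lift $\rho:G_{P\cup Q}\to\GL_2(W)$, where $Q$ is a finite set of primes $q\not\equiv\pm1\pmod p$, with these properties:
\begin{itemize}
\item for $\ell\in P\setminus\{p\}$, the restrictions $\rho|_{I_\ell}$ and $\rho_\ell|_{I_\ell}$ are conjugate under $\GL_2(W)$;
\item $\rho|_{G_p}$ has the type of $\rho_p$: its weights are $\{0,k\}$, it is crystalline in the crystalline case, and it is ordinary with the same $\psi_i|_{I_p}$ in the ordinary case;
\item at each $q\in Q$, the representation $\rho$ is ramified and of Steinberg type.
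\end{itemize}
\end{thmA}

\begin{remark}
In \cite[Theorem A]{CP} it is also assumed that $2\le k\le p-1$, and two shapes of the residual representation at $p$ are excluded. That statement writes $\rho|_{I_\ell}\simeq\rho_\ell|_{I_\ell}$ for $\ell=p$ too. At $p$ this has to be read as equality of types, which is what the abstract of \cite{CP} announces and its Section 4.1 arranges. Read as an isomorphism of representations of $I_p$ it is false, as we show in Section~\ref{sec:example}. If $\rho_p$ is both ordinary and crystalline, either case may be used; for $k\ge2$ the ordinary conclusion then implies the crystalline one.
\end{remark}

As in \cite{CP}, congruences between newforms follow.

\begin{thmB}
Let $f$ be a newform of level $M$ and weight at least $2$. Let $\mathfrak p\mid p$ be an unramified prime of its coefficient field, with residue field $\F$, such that the residual image of $\rho_f=\rho_{f,\mathfrak p}$ contains $\SL_2(\F)$. Assume that $p\nmid M$ or that $f$ is ordinary at $\mathfrak p$. Then for every $n$ there is a newform $g\ne f$, of the same weight and the same type at $p$, with $\rho_g\equiv\rho_f\pmod{p^n}$ and such that:
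\begin{itemize}
\item at a prime $\ell\mid M$ other than $p$, $\rho_g$ is unramified if $\rho_f\bmod p^n$ is, and otherwise $\rho_g|_{I_\ell}\simeq\rho_f|_{I_\ell}$;
\item the primes $q\nmid Mp$ at which $\rho_g$ ramifies are Steinberg and satisfy $q\not\equiv\pm1\pmod p$.
\end{itemize}
\end{thmB}

The underlying method is Ramakrishna's \cite{Ram99,Ram02}. One finds at each prime a set $C_\ell$ of local lifts preserved by a large space $N_\ell$ of cohomology classes, and then lifts one power of $p$ at a time. In \cite{CP} the pairs $(C_\ell,N_\ell)$ must work from $p^n$ onwards. They are built case by case, from a classification of the integral local representations, of their reductions and of their cohomology. See \cite{KR} for related results with ramified coefficients.

Hamblen and Ramakrishna \cite{HR}, and in much greater generality Fakhruddin, Khare and Patrikis \cite{FKP}, ask only that $N_\ell$ preserve $C_\ell$ modulo high powers of $p$. They reach those powers by the doubling method of Khare, Larsen and Ramakrishna \cite{KLR}. This plan is pursued for representations modulo $p^n$ in \cite{NP}, and we borrow it too. The main theorem of \cite{FKP} does not give Theorem A as it stands: it may enlarge the coefficient ring, and its auxiliary primes are $1$ modulo $p$.

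Our proof carries out the plan with three ingredients.
\begin{itemize}
\item For $\ell\neq p$ we keep $\rho_\ell|_{I_\ell}$ fixed, move Frobenius by the centraliser of inertia, and conjugate. This gives a three-parameter family through \emph{every} $\rho_\ell$, even one that is a singular point of the deformation space. Rescaling the parameters produces $(C_\ell,N_\ell)$, by an explicit version of the local argument of \cite{FKP}. This replaces the case analysis in Sections 2--4 of \cite{CP}. (Frobenius is also varied with inertia fixed in \cite{Luo}.)
\item One auxiliary prime suffices to realise any given local classes by a global one, and its effect on the old global classes can be prescribed at the same time (Lemma~\ref{lem:one}). Both global steps are short consequences of this, and no relative Selmer groups occur.
\item In the doubling step, the limiting argument with densities of \cite{KLR,FKP} is replaced by the pigeonhole principle. The device is Shafarevich's, from his work on solvable Galois groups; see the proof of \cite[Theorem 13]{SW}. A resemblance between the two methods was already noted in \cite{KLR}.
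\end{itemize}

No result of \cite{CP}, and no lifting result of the other papers above, is used. Apart from textbook material and the duality theorems listed below, we quote two theorems. One is the regularity of crystalline deformation rings, needed only in the crystalline case. The other is a modularity theorem, needed only at the very end. Each is stated where it is applied.

\medskip
\noindent{\bf Notations and conventions:} representations and cochains are continuous, and $K=W[1/p]$. We write $\rrho$ for $\rho_n\bmod p$, and $A$ for $\slt(\F)$ with the adjoint action of $\rrho$. The trace form identifies the Tate dual $A^*$ with $A(1)$. We put $h^i=\dim_\F H^i$. Also $\varepsilon_p=1$, and $\varepsilon_\ell=0$ for $\ell\ne p$. The restriction of a class $h$ to $G_\ell$ is $h|_\ell$, and $h|_T=(h|_\ell)_{\ell\in T}$.

Since $G_\Q^{\rm ab}$ is the product of its inertia subgroups, there is a character $\mu:G_P\to W^\times$ equal to $\det\rho_\ell$ on $I_\ell$ for all $\ell\in P$, and it lifts $\det\rho_n$. Twist each $\rho_\ell$ by the square root of the unramified character $\mu/\det\rho_\ell$ that is $1$ modulo $p^n$. This changes neither the hypotheses nor the conclusions, so we assume $\det\rho_\ell=\mu$. All lifts are taken with determinant $\mu$.

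For $G=G_T$ or $G_\ell$, the obstruction to lifting from $W/p^m$ to $W/p^{m+1}$ lies in $H^2(G,A)$ and is compatible with restriction. If it vanishes, the lifts form a torsor under $Z^1(G,A)$ for the action $r\mapsto(1+p^mc)r$. Coboundaries act through conjugation by matrices congruent to $1$ modulo $p^m$.

We use the following theorems \cite[I.2.3, I.2.8, I.4.10, I.5.1]{Milne}. Here $T\supseteq P$ is finite, and $\sha^i_T$ is the kernel of restriction to all primes of $T$.
\begin{itemize}
\item[(D1)] For a finite $\F[G_\ell]$-module $V$, the groups $H^i(G_\ell,V)$ and $H^{2-i}(G_\ell,V^*)$ are dual, and $h^1=h^0+h^2+\varepsilon_\ell\dim V$.
\item[(D2)] The images of $H^1(G_T,A)$ and $H^1(G_T,A^*)$ in the sums over $T$ of the local groups are exact annihilators of each other. The groups $\sha^2_T(A)$ and $\sha^1_T(A^*)$ are dual. The map $H^2(G_T,A)\to\bigoplus_{\ell\in T}H^2(G_\ell,A)$ is onto, because $H^0(G_T,A^*)=0$.
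\item[(D3)] $h^1(G_T,A)=h^2(G_T,A)+2$. This is the global Euler characteristic formula, with $\rrho$ odd and $H^0(G_T,A)=0$.
\end{itemize}

\section{The sets $C_\ell$}

Let $\ell\in P$. A \emph{family} through $\rho_\ell$ is a representation
\[
r:G_\ell\to\GL_2(W[[x_1,\dots,x_d]]),\qquad r(0)=\rho_\ell,\quad\det r=\mu,
\]
whose $d$ partial derivatives at $0$ are linearly independent functions on $G_\ell$. Its \emph{members} are the representations $r(x)$ with $x\in(pW)^d$. We first construct a family with $d=3+\varepsilon_\ell$ whose members satisfy the conclusion of Theorem A at $\ell$.

\subsection{The case $\ell\ne p$}

\begin{lemma}\label{lem:ell}
There is a family through $\rho_\ell$ with $d=3$ whose members are conjugate to $\rho_\ell$ on $I_\ell$.
\end{lemma}

\begin{proof}
The centraliser $\mathfrak z$ of $\rho_\ell(I_\ell)$ in $\slt(W)$ is a direct summand. Choose a complement $\mathfrak m$, and take as variables the coordinates of $(X,Y)\in\mathfrak m\oplus\mathfrak z$. The group $G_\ell$ is the semidirect product of $I_\ell$ and the copy of $\widehat\Z$ generated by $\Frob_\ell$. As $\exp(pY)$ commutes with $\rho_\ell(I_\ell)$, the rules
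\[
r_Y|_{I_\ell}=\rho_\ell|_{I_\ell},\qquad r_Y(\Frob_\ell)=\exp(pY)\rho_\ell(\Frob_\ell)
\]
define a representation with determinant $\mu$. Put $r=\exp(pX)\,r_Y\exp(-pX)$.

Suppose that the derivative of $r$ in the direction $(X,Y)$ vanishes. On $I_\ell$ it equals $p[X,\rho_\ell]$, so $X\in\mathfrak z\cap\mathfrak m=0$. Its value at $\Frob_\ell$ is then $pY\rho_\ell(\Frob_\ell)$, so $Y=0$.
\end{proof}

\subsection{The case $\ell=p$}

\begin{lemma}\label{lem:ord}
If $\rho_p$ is ordinary, there is a family through it with $d=4$ whose members are ordinary, with the same diagonal characters on $I_p$.
\end{lemma}

\begin{proof}
In a suitable basis $\rho_p=\psi_2\otimes\mat{\eta}{b_0}{0}{1}$, with $\eta\neq1$ and $b_0\in Z^1(G_p,W(\eta))$. By the local Euler characteristic formula, this module of cocycles has rank $3$ if $\eta=\chi$ and rank $2$ otherwise. Let $b_1,b_2,\dots$ be a basis. If $\eta=\chi$, put
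\[
r'=\psi_2\otimes\begin{pmatrix}\eta&b_0+x_1b_1+x_2b_2+x_3b_3\\0&1\end{pmatrix}.
\]

If $\eta\ne\chi$, choose $g\in G_p$ with $\theta=\eta(g)-\chi(g)\neq0$. Let $\gamma:G_p\to W[[t]]^\times$ be unramified with $\gamma(\Frob_p)=1+t$, and let $\Lambda=W[[t]](\eta\gamma^2)$. The obstruction to extending a cocycle from $W(\eta)=\Lambda/t$ to $\Lambda$ lies in the $t$-torsion of $H^2(G_p,\Lambda)$. By local duality $H^2(G_p,\Lambda)$ is killed by $\eta\gamma^2(g)-\chi(g)$, so its $t$-torsion is killed by $\theta$. Hence $\theta b_i$ extends to a cocycle $\tilde b_i(t)$. Substitute $t=\theta x_3$. Then $B_i=\theta^{-1}\tilde b_i(\theta x_3)$ is a cocycle with values in $W[[x_3]]$ that extends $b_i$. Put
\[
r'=\psi_2\gamma^{-1}\otimes\begin{pmatrix}\eta\gamma^2&B_0+x_1B_1+x_2B_2\\0&1\end{pmatrix}.
\]

In both cases the three partial derivatives of $r'$ are upper triangular and independent; in the second case only the third has a non-zero diagonal. Let $r$ be the conjugate of $r'$ by $\mat{1}{0}{x_4}{1}$. The fourth derivative has lower left entry $\psi_2(\eta-1)\ne0$, so it is independent of the others.
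\end{proof}

For the crystalline case we quote \cite[Corollary 2.7.7 and Theorem 3.3.8]{Kis08}: \emph{the universal lifting ring of $\rrho|_{G_p}$, with no condition on the determinant, has a quotient $R$ whose $\overline{\Q}_p$-points are the crystalline lifts of weights $\{0,k\}$, and $R[1/p]$ is regular of dimension $5$ at every closed point.} For $k\le p-2$ this already follows from Fontaine--Laffaille theory \cite[\S2.4.1]{CHT}.

\begin{lemma}\label{lem:cris}
If $\rho_p$ is crystalline, there is a family through it with $d=4$ whose members are crystalline of weights $\{0,k\}$.
\end{lemma}

\begin{proof}
Write $R=W[[y_1,\dots,y_s]]/J$ with $\rho_p$ at the origin. By regularity, $J$ is generated in the local ring at $(y_1,\dots,y_s)$ by $s-5$ of its elements whose linear terms are independent. The $p$-adic implicit function theorem solves these equations by convergent power series $y(x_1,\dots,x_5)$, with $y(0)=0$ and injective linear part. After multiplying the $x_i$ by a power of $p$, these series have coefficients in $W$. They annihilate all of $J$, since $W[[x]]$ is a domain. We obtain a map $R\to W[[x]]$, and so a representation $r'$ with five independent derivatives and crystalline members.

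The character $\det r'/\mu$ is crystalline of weight $0$, hence unramified, at every point of $(pW)^5$. So it is unramified. Restrict $r'$ to a four-dimensional linear space of parameters on which the linear term of $(\det r'/\mu)(\Frob_p)$ vanishes. Twisting by $(\mu/\det r')^{1/2}$ now makes the determinant $\mu$ without changing the derivatives.
\end{proof}

\subsection{From families to cohomology classes}

By a \emph{local condition} we mean a compact set $C$ of lifts of $\rrho|_{G_\ell}$ to $W$ that is stable under conjugation by matrices congruent to $1$ modulo $p$. Let $C(m)$ be the set of its reductions modulo $p^m$. By compactness, a lift belongs to $C$ if it reduces into $C(m)$ for every $m$. A subspace $N\subseteq H^1(G_\ell,A)$ \emph{preserves} $C(m+1)$ if $(1+p^mc)\,C(m+1)\subseteq C(m+1)$ for every cocycle $c$ with class in $N$. The zero subspace always does.

\begin{prop}\label{prop:local}
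For each $\ell\in P$ there is a local condition $C_\ell\ni\rho_\ell$, made of conjugates of members of the above family, and a subspace $N_\ell$ that preserves $C_\ell(m+1)$ for all large $m$ and satisfies
\begin{equation}\label{eq:dim}
\dim N_\ell\ge h^0(G_\ell,A)+\varepsilon_\ell .
\end{equation}
\end{prop}

\begin{proof}
The functions $c_i=\frac{\partial r}{\partial x_i}(0)\,\rho_\ell^{-1}$ are $d$ independent cocycles with values in $\slt(W)$. Let $Z$ be the lattice of all $\slt(W)$-valued elements of their $K$-span, and let $u_1,\dots,u_d$ be a basis of $Z$. Reduction modulo $p$ embeds $Z/pZ$ in $Z^1(G_\ell,A)$. Let $N_\ell$ be its image in $H^1(G_\ell,A)$. The coboundaries have dimension $3-h^0(G_\ell,A)$ and $d=3+\varepsilon_\ell$, so \eqref{eq:dim} holds.

Choose $a\ge0$ and a matrix $U$ over $W$ with $p^au_i=\sum_jU_{ji}c_j$. For $y\in W^d$ put $r_y=r(p^{a+1}Uy)$, and let $C_\ell$ consist of the conjugates of the $r_y$ by matrices congruent to $1$ modulo $p$. Taylor expansion gives
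\[
r_y=\Bigl(1+p^{2a+1}\sum_iy_iu_i\Bigr)\rho_\ell+p^{2a+2}E(y),
\]
where the entries of $E$ are power series in $y$ with coefficients in $W$ tending to $0$. For $m\geq 2a+1$ and $w\in W^d$ it follows that
\[
r_{y+p^{m-2a-1}w}\equiv\Bigl(1+p^m\sum_iw_iu_i\Bigr)r_y\pmod{p^{m+1}}.
\]
Modulo $p^{m+1}$ the factor $1+p^m\sum w_iu_i$ commutes with every matrix congruent to $1$ modulo $p$. So $N_\ell$ preserves $C_\ell(m+1)$.
\end{proof}

\section{Auxiliary primes}

In this section $T\supseteq P$ is a finite set of primes, and $\rho_m:G_T\to\GL_2(W/p^m)$ is any lift of $\rrho$. A prime $q\notin P$ is \emph{nice} for $\rho_m$ if $q\not\equiv\pm1\pmod p$ and
\[
\rho_m|_{G_q}\simeq\delta\otimes\diag(\chi,1)\qquad\text{with $\delta$ unramified.}
\]
In such a basis $A=\F(1)\oplus\F\oplus\F(-1)$, the summands being the upper nilpotent, diagonal and lower nilpotent matrices. Since $q^2\not\equiv1$, (D1) shows that $H^1(G_q,\F(-1))=0$, that $N_q:=H^1(G_q,\F(1))$ is a line, and that $H^1(G_q,\F)$ is the line of unramified homomorphisms. Thus
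\[
e_q:H^1(G_q,A)\to\F,\qquad e_q(c)=\text{the upper left entry of }c(\Frob_q),
\]
is a linear form with kernel $N_q$, and it takes every value on unramified classes. Also $h^0(G_q,A)=1$, so \eqref{eq:dim} holds at $q$. For a global class $h$ we write $e_q(h)$ for $e_q(h|_q)$; this does not depend on the choice of decomposition group.

Let $C_q$ be the local condition formed by the lifts to $W$ that in some basis have the shape
\begin{equation}\label{eq:st}
\delta\otimes\begin{pmatrix}\chi&*\\0&1\end{pmatrix},\qquad\delta\text{ unramified}.
\end{equation}
The character $\delta$ is determined by $\mu$ and $\rrho$. By Kummer theory, $H^1(G_q,W(1))\to H^1(G_q,(W/p^j)(1))$ is onto. Hence $C_q(j)$ consists of all lifts modulo $p^j$ of the shape \eqref{eq:st}. In particular $\rho_m|_{G_q}\in C_q(m)$, and $N_q$ preserves $C_q(j+1)$ for every $j\geq1$.

\subsection{Working modulo $p^m$}

The two lemmas in this subsection are standard in substance (compare \cite[IV-23]{Serre} and \cite[\S2.1]{KLR}). We prove them in the form we need.

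We use three facts about $\SL_2(\F)$. It is perfect. It has $H^1(\SL_2(\F),\slt(\F))=0$, as $\#\F$ is odd and not $5$ \cite[Lemma 2.48]{DDT}. Finally, $\slt(\F)$ is a simple $\F_p[\SL_2(\F)]$-module with endomorphism ring $\F$. To see the last fact, note that the vectors fixed by the upper unipotent $p$-group form the line $\F X_0$, where $X_0=\mat0100$. The torus acts on this line through the squares, which generate $\F$ additively, and the conjugates of the line span $\slt(\F)$.

\begin{lemma}\label{lem:group}
Let $L=\Q(\rho_m,\mu_{p^m})$, and view $D=\Gal(L/\Q)$ inside $\GL_2(W/p^m)\times(\Z/p^m)^\times$. Its commutator subgroup is $\Gamma=\SL_2(W/p^m)\times1$, and $H^1(D,A)=H^1(D,A^*)=0$.
\end{lemma}

\begin{proof}
Let $\Gamma_j$ be the kernel of reduction modulo $p^j$ in $\Gamma$, so that $\Gamma_j/\Gamma_{j+1}\simeq\slt(\F)$ for $1\le j<m$. The commutator subgroup $D'$ lies in $\Gamma$ and maps onto $\SL_2(\F)$. Take $u\in D'$ lifting $1+X_0$. Since $(u-1)^2\equiv0\pmod p$ and $p\geq5$, the binomial theorem gives $u^{p^j}\equiv1+p^jX_0\pmod{p^{j+1}}$. By the simplicity of $\slt(\F)$, a subgroup of $\Gamma_1$ that contains $u^p$ and is normalised by $D'$ covers every $\Gamma_j/\Gamma_{j+1}$. So it equals $\Gamma_1$. Applied to $D'\cap\Gamma_1$, this gives $D'=\Gamma$.

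Now let $f:\Gamma\to\slt(\F)$ be a cocycle. Its restriction to $\Gamma_1$ is a homomorphism with kernel normal in $\Gamma$. As $(u-1)^3$ kills $\slt(\F)$,
\[
f(u^p)=(1+u+\dots+u^{p-1})f(u)=(u-1)^{p-1}f(u)=0.
\]
So $f$ vanishes on $\Gamma_1$, comes from $\SL_2(\F)$, and is a coboundary. Both $A$ and $A^*$ restrict to $\slt(\F)$ on $\Gamma$, and have no $\Gamma$-invariants. Inflation--restriction finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cheb}
Let $e$ and $\lambda$ be linear forms on $H^1(G_T,A)$ and $H^1(G_T,A^*)$. There is a prime $q\notin T$, nice for $\rho_m$, such that $e_q=e$ on $H^1(G_T,A)$, and $\lambda(\phi)=0$ whenever $\phi|_q=0$.
\end{lemma}

\begin{proof}
Take $\tau\in G_T$ with $\chi(\tau)=2$. By Lemma~\ref{lem:group} we can multiply $\tau^2$ by an element mapping into $\Gamma$ to obtain $\sigma\in G_T$ with
\[
\chi(\sigma)\equiv4\pmod{p^m},\qquad\rho_m(\sigma)=\det\rho_m(\tau)\cdot\diag(2,1/2).
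\]
Since $4\not\equiv\pm1\pmod p$, a prime outside $T$ whose Frobenius in $D$ is $\sigma$ is nice for $\rho_m$.

Choose cocycles $f_1,\dots,f_a$ and $\phi_1,\dots,\phi_b$ representing bases of the two groups. Together they define a $G_T$-equivariant homomorphism
\[
\Gal(\Q_T/L)\longrightarrow A^a\oplus(A^*)^b .
\]
We claim that it is onto. The $\F_p[G_T]$-modules $A$ and $A^*$ are simple with endomorphism ring $\F$. They are not isomorphic, since a $\Gamma$-map between them is a scalar and $\chi\not\equiv1\pmod p$. So if the image were a proper submodule, a non-trivial $\F$-linear combination of the $f_i$, or of the $\phi_j$, would vanish on $\Gal(\Q_T/L)$. This contradicts Lemma~\ref{lem:group}.

As $\sigma$ has the eigenvalue $1$ on $A^*$, there is a vector $w\in A^*$ outside $(\sigma-1)A^*$. For $g\in\Gal(\Q_T/L)$ and any of our cocycles $c$, we have $c(g\sigma)=c(g)+c(\sigma)$. By the claim we can choose $g$ so that
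\[
f_i(g\sigma)=e(f_i)\diag(1,-1),\qquad\phi_j(g\sigma)=\lambda(\phi_j)\,w\qquad\text{for all }i,j.
\]
By Chebotarev's theorem some $q\notin T$ has Frobenius $g\sigma$ on the finite extension of $L$ cut out by the cocycles. It is nice, and $e_q=e$. If $\phi|_q=0$, then $\lambda(\phi)w\in(\sigma-1)A^*$, so $\lambda(\phi)=0$.
\end{proof}

\subsection{Prescribing local classes}

\begin{lemma}\label{lem:one}
Let $z\in\bigoplus_{\ell\in T}H^1(G_\ell,A)$, and let $e$ be a linear form on $H^1(G_T,A)$. There are a prime $q\notin T$, nice for $\rho_m$, and a class $h\in H^1(G_{T\cup\{q\}},A)$ such that $h|_T=z$, and $e_q=e$ on $H^1(G_T,A)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cheb} with $\lambda(\phi)=\sum_{\ell\in T}\langle z_\ell,\phi|_\ell\rangle$. By (D2) for $T\cup\{q\}$, the class $h$ exists if $z$ is orthogonal to every $\phi\in H^1(G_{T\cup\{q\}},A^*)$ with $\phi|_q=0$. Such a $\phi$ is unramified at $q$, so it lies in $H^1(G_T,A^*)$. Then $\lambda(\phi)=0$ by the choice of $q$.
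\end{proof}

The lemma gives no control of $e_q(h)$. A second prime cancels this value.

\begin{prop}\label{prop:two}
Let $z\in\bigoplus_{\ell\in T}H^1(G_\ell,A)$. There are a set $Q$ of at most two primes outside $T$, nice for $\rho_m$, and a class $h\in H^1(G_{T\cup Q},A)$ with $h|_T=z$ and $h|_q\in N_q$ for all $q\in Q$.
\end{prop}

\begin{proof}
We may assume that $z$ does not come from $H^1(G_T,A)$. Call $(q,h)$ a \emph{solution} if $q\notin T$ is nice for $\rho_m$, $h\in H^1(G_{T\cup\{q\}},A)$ and $h|_T=z$. Then $h$ is ramified at $q$. Call $e_q(h)\in\F$ the \emph{defect} of the solution.

Choose solutions $(q_1,h_1),\dots,(q_t,h_t)$ with distinct primes and distinct defects $s_1,\dots,s_t$, with $t$ as large as possible. A maximum exists because $t\le\#\F$. Put $T'=T\cup\{q_1,\dots,q_t\}$. Each $h_i$ is ramified at $q_i$ and the others are not, so the $h_i$ are linearly independent. Hence some linear form $e$ on $H^1(G_{T'},A)$ has $e(h_i)=-s_i$ for all $i$. Extend $z$ to $T'$ by taking at $q_i$ the unramified class on which $e_{q_i}$ is $-s_i$.

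Lemma~\ref{lem:one}, applied to $T'$, gives a nice prime $q\notin T'$ and a class $h$, unramified at every $q_i$, with
\[
h|_T=z,\qquad e_{q_i}(h)=-s_i,\qquad e_q(h_i)=-s_i\qquad\text{for all }i.
\]
So $(q,h)$ is a solution. By maximality its defect $e_q(h)$ equals some $s_i$. The class $\frac12(h+h_i)$ restricts to $z$, is unramified outside $T\cup\{q,q_i\}$, and is killed by both $e_q$ and $e_{q_i}$.
\end{proof}

\begin{prop}\label{prop:onto}
Suppose that the primes of $T\setminus P$ are nice for $\rrho$. After adding to $T$ finitely many primes nice for $\rho_m$, the following map is surjective:
\[
\Phi_T:H^1(G_T,A)\longrightarrow\bigoplus_{\ell\in T}H^1(G_\ell,A)/N_\ell .
\]
\end{prop}

\begin{proof}
By (D1) and \eqref{eq:dim} the target has dimension at most $2+\sum_{\ell\in T}h^2(G_\ell,A)$. By (D2) and (D3) the source has at least this dimension. So if $\Phi_T$ is not surjective, its kernel contains a class $f\ne0$.

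Apply Lemma~\ref{lem:one} with some $z$ whose image in the target is outside the image of $\Phi_T$, and some $e$ with $e(f)\ne0$. Then $\Phi_{T\cup\{q\}}(f)$ spans the new summand $H^1(G_q,A)/N_q$. Modulo that summand, the image of $\Phi_{T\cup\{q\}}$ contains both $z$ and the image of $\Phi_T$. The cokernel has therefore become smaller, and we repeat until it is zero.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem A]
Let $T$ consist of $P$ and finitely many primes nice for $\rrho$. Call a lift $\rho_m:G_T\to\GL_2(W/p^m)$ of $\rho_n$ \emph{admissible} if $\rho_m|_{G_\ell}\in C_\ell(m)$ for all $\ell\in T$. It stays admissible when a prime nice for $\rho_m$ is added to $T$. The representation $\rho_n$ is admissible for $T=P$. Fix $m_0\ge n$ such that $N_\ell$ preserves $C_\ell(m+1)$ for all $\ell\in P$ and $m\ge m_0$. The same is then true at all nice primes.

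\smallskip
\emph{Removing the global obstructions.} Apply Lemma~\ref{lem:cheb} to $\rho_n$ and $P$, with $\lambda$ running through a basis of the dual of $H^1(G_P,A^*)$. Add the resulting primes to $T$. For this $T$ and every larger one, a class in $\sha^1_T(A^*)$ is unramified outside $P$ and killed by every $\lambda$, so it is zero. By (D2), $\sha^2_T(A)=0$ from now on.

An admissible $\rho_m$ lifts locally into $C_\ell(m+1)$ at each $\ell\in T$. Its obstruction class is therefore locally trivial, and hence zero. We get a lift $\rho':G_T\to\GL_2(W/p^{m+1})$ of $\rho_m$ and classes $z_\ell\in H^1(G_\ell,A)$ with
\[
(1+p^mz_\ell)\,\rho'|_{G_\ell}\in C_\ell(m+1)\qquad(\ell\in T).
\]
We will take $\rho_{m+1}=(1+p^mh)\rho'$ for a suitable global class $h$.

\smallskip
\emph{Lifting up to $p^{m_0}$.} For $n\le m<m_0$, take $h$ from Proposition~\ref{prop:two}, applied to $\rho'$ and $z=(z_\ell)$. Then $\rho_{m+1}$ lies in $C_\ell(m+1)$ at each $\ell\in T$, because $h|_T=z$. At a new prime $q$ it lies in $C_q(m+1)$, because $\rho'$ does and $h|_q\in N_q$. So $\rho_{m+1}$ is admissible once the new primes are added to $T$. After finitely many steps we have an admissible $\rho_{m_0}$.

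\smallskip
\emph{Lifting beyond $p^{m_0}$.} Enlarge $T$ one last time, by Proposition~\ref{prop:onto} applied to $\rho_{m_0}$, so that $\Phi_T$ is surjective. For each $m\ge m_0$ choose $h\in H^1(G_T,A)$ with $h|_\ell-z_\ell\in N_\ell$ for all $\ell\in T$. Since $N_\ell$ preserves $C_\ell(m+1)$, the lift $\rho_{m+1}$ is admissible for the same $T$.

The limit $\rho=\varprojlim\rho_m$ lifts $\rho_n$, and $\rho|_{G_\ell}\in C_\ell$ for all $\ell\in T$. At the primes of $P$ it has the required form by Lemmas~\ref{lem:ell}--\ref{lem:cris}. Let $Q$ be the set of primes of $T\setminus P$ at which $\rho$ ramifies. There $\rho$ has the Steinberg shape \eqref{eq:st}.

\smallskip
\emph{Modularity.} The following is proved in \cite{Kis09,HT}, with residual modularity supplied by \cite{KW}: \emph{for $p\ge5$, an odd, finitely ramified, two-dimensional $p$-adic representation of $G_\Q$ comes from a newform of weight $k+1$ if it is potentially semistable at $p$ with Hodge--Tate weights $\{0,k\}$, $k\geq1$, and its reduction is absolutely irreducible over $\Q(\mu_p)$.} Ordinary representations are potentially semistable \cite{PR}, and $\rrho(G_{\Q(\mu_p)})\supseteq\SL_2(\F)$. So $\rho$ is modular.
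\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\rho_n=\rho_f\bmod p^n$. By Lemma~\ref{lem:cheb} there is a prime $q_0\nmid Mp$ nice for $\rho_n$. Let $P$ be the set of primes dividing $Mpq_0$. At $q_0$ choose a ramified lift of the shape \eqref{eq:st}, with $*$ equal to $p^n$ times the Kummer cocycle of $q_0$. At each prime $\ell\mid M$ other than $p$ where $\rho_n$ is unramified, choose an unramified lift. At the remaining primes of $P$ choose the restriction of $\rho_f$. Theorem A gives a newform $g$ with the stated properties. Inertia at $q_0$ acts on $\rho_g$ unipotently and non-trivially, so $g$ is Steinberg at $q_0$ and $g\ne f$.
\end{proof}

\section{Example}\label{sec:example}

We justify the remark in the introduction: one cannot ask for $\rho|_{I_p}\simeq\rho_p|_{I_p}$ literally. Take $p=13$ and $n=1$, and let $\rho_n$ and $\rho_p$ come from the discriminant form $\Delta$. The residual image contains $\SL_2(\F_{13})$ \cite{SD}. Since $13\nmid\tau(13)=-577738$, the representation $\rho_p$ is ordinary with $k=11$. All hypotheses of \cite[Theorem A]{CP} hold, and they still hold if $\rho_p$ is replaced by any member of the family in Lemma~\ref{lem:ord}.

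For small $x_3$ the cocycles $B_1$ and $B_2$ remain independent, while the coboundaries have rank one. So the family has non-split members with uncountably many different characters $\eta\gamma^2$. Such a member is still non-split on $I_p$, because $\eta\gamma^2$ is ramified. Its restriction to $I_p$ thus has only scalar endomorphisms. That restriction therefore determines the member up to unramified twist, and so determines $\eta\gamma^2$.

We obtain uncountably many non-isomorphic representations of $I_p$, all of the same type. There are only countably many modular representations, so all but countably many of these are not the restriction of any.

\end{document}
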